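\documentclass{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bz}{{\mathbb B}}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\scrE}{\mathscr{E}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\ulA}{\underline{A}}
\newcommand{\ulwhA}{\underline{\widehat{A}}}
\newcommand{\ulE}{\underline{\mathscr{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\spk}[1]{\langle#1\rangle}
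\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\gn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Minimal growth and bounded $H_\infty$-calculus]{Minimal growth and bounded $H_\infty$-calculus\\ for cone differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed extension of an elliptic cone differential operator is shown to have a bounded $H_\infty$-calculus if and only if it is sectorial. Up to a shift, this is equivalent to parameter-ellipticity of the principal symbol and the model cone operator. The result holds in $L_p$-Sobolev spaces of every real order and every weight, with no condition on the conormal symbol. We apply it to self-adjoint extensions and extend it to boundary value problems.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We determine all closed extensions of an elliptic differential operator on a manifold with conical singularities that have a bounded $H_\infty$-calculus with respect to a sector
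$$\Lambda=\Lambda(\theta)=\{re^{i\varphi}: r\ge0,\ \theta\le\varphi\le2\pi-\theta\},\qquad 0<\theta<\pi.$$
The obvious necessary condition, decay of the resolvent like $1/|\lambda|$, turns out to be sufficient, and it can be read off from the principal symbol and the model cone operator. The precise statements are Theorems \ref{thm:main} and \ref{thm:sectorial}.

Throughout, $\bz$ is a smooth compact manifold of dimension $n+1$ with boundary $X$, and $(t,x)\in[0,1)\times X$ are coordinates in a collar. The operator $A$ has order $\mu\ge1$ and acts on sections of a vector bundle, which we suppress. In the collar it has the form
\begin{equation}\label{eq:A}
 A=t^{-\mu}\sum_{k=0}^\mu a_k(t)(-t\partial_t)^k,\qquad a_k\in\scrC^\infty\big([0,1),\mathrm{Diff}^{\mu-k}(X)\big).
\end{equation}
We always assume $A$ to be \emph{cone-elliptic}: the principal symbol of $t^\mu A$, written in the covariables of $t\partial_t$ and $\partial_x$, is invertible up to $t=0$. Replacing $a_k(t)$ by $a_k(0)$ gives the \emph{model cone operator} $\wh A$ on $X^\wedge=(0,\infty)\times X$. The polynomial $\sigma_M(z)=\sum a_k(0)z^k$ is the \emph{conormal symbol}. The closed extensions $\ulA$ of $A$ in the weighted Sobolev space $\calH^{s,\gamma}_p(\bz)$ correspond to the subspaces of a finite-dimensional space that does not depend on $s$ and $p$. Each of them determines an extension $\ulwhA$ of $\wh A$.

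One calls $\Lambda$ a \emph{sector of minimal growth} for $\ulA$ if $\lambda(\lambda-\ulA)^{-1}$ exists and is uniformly bounded for large $\lambda\in\Lambda$. We call $\ulA$ \emph{sectorial} if this holds for all $0\ne\lambda\in\Lambda$. A sectorial $\ulA$ has a \emph{bounded $H_\infty$-calculus} if
\begin{equation}\label{eq:calculus}
 \Big\|\int_{\partial\Lambda}f(\lambda)(\lambda-\ulA)^{-1}\,d\lambda\Big\|\le C\|f\|_\infty
\end{equation}
for all $f$ that are holomorphic in $\cz\setminus\Lambda$, continuous up to $\partial\Lambda$, and decay like a power at $0$ and $\infty$. The letter $f$ is reserved for such functions. For general operators \eqref{eq:calculus} does not follow from sectoriality, even in Hilbert space \cite{MY}.

Building on \cite{CSS1}, \cite{CSS2}, \cite{RoSc} and \cite{SS05}, Schrohe and Seiler \cite[Theorem 5.2]{SS} proved that $\ulA+c$ has a bounded $H_\infty$-calculus in $\calH^{s,\gamma}_p(\bz)$ for $s\ge0$, $1<p<\infty$ and large $c$, under three conditions:
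\begin{itemize}
\item[(E1)] The principal symbol of $t^\mu A$ has no eigenvalue in $\Lambda$, up to $t=0$.
\item[(E2)] $\sigma_M(z)$ is invertible for $\re z=\frac{n+1}2-\gamma$ and for $\re z=\frac{n+1}2-\gamma-\mu$.
\item[(E3)] $\Lambda$ is a sector of minimal growth for $\ulwhA$ in $\calK^{0,\gamma}_2(X^\wedge)$.
\end{itemize}
They reached negative $s$ for a particular extension of the Laplacian. Roidos, Schrohe and Seiler \cite{RSS} carried the theorem over to boundary value problems, under the same three conditions. On the level of $L_2$-resolvent estimates, Gil, Krainer and Mendoza showed that (E1) and (E3) imply minimal growth \cite[Theorem 6.9]{GKM2}. They obtained the converse for coefficients independent of $t$ near $t=0$ \cite[Theorem 5.5]{GKM3}. Krainer \cite{Kr} proved the sufficiency for boundary value problems.

We show that
\begin{align*}
 \text{(E1) and (E3)}\ &\Longleftrightarrow\ \text{minimal growth for one pair $(s,p)$}\\
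 &\Longleftrightarrow\ \text{\eqref{eq:calculus} for some $\ulA+c$ and all $s\in\rz$, $1<p<\infty$.}
\end{align*}
Thus (E2) and the restriction $s\ge0$ can be dropped, while the other two conditions are necessary, also for variable coefficients. No shift is needed if $\ulA$ is sectorial, and the same proof covers bisectorial operators. Condition (E2) is a real restriction. For the Laplacian and $\gamma=0$ it fails on every conic manifold of dimension four, and on every surface with a cone angle in $2\pi\mathbb N$.

The earlier proofs place the resolvent in Schulze's parameter-dependent cone calculus, and this is where (E2) enters. We use only a local parametrix, together with two Hardy-type estimates which say that the resolvent is small, from the left and from the right, where $t\ll|\lambda|^{-1/\mu}$. They hold for every extension and every weight. The passage from these estimates to \eqref{eq:calculus} is in the spirit of the comparison theorems in \cite{AMN} and \cite{KKW}. The two-sided parametrix identity that we iterate comes from the proof of \cite[Theorem 4.6]{SS}. The use of dilations to compare $\ulA$ with $\ulwhA$ goes back to \cite{GKM1}, \cite{GKM2}.

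Section \ref{sec:notation} fixes notation. Section \ref{sec:ext} contains the estimates near the tip. In Section \ref{sec:ell} we state the main theorem and analyze (E1) and (E3), and in Section \ref{sec:hinfty} we prove the boundedness of the calculus. Section \ref{sec:appl} treats self-adjoint extensions and boundary value problems. For the latter we keep (E1) as a hypothesis and consider $s=0$ only.

\section{Notation and conventions}\label{sec:notation}

\subsection{Sobolev spaces}
Let $M$ be either $\mathrm{int}\,\bz$ or $X^\wedge$. On $\bz$ we extend $t$ smoothly so that $t\ge1$ outside the collar. We give $M$ a metric which equals $(dt/t)^2+g_X$ in the collar, respectively on all of $X^\wedge$. It has bounded geometry, and $H^s_p=H^s_p(M)$, $s\in\rz$, $1<p<\infty$, denotes its Bessel potential space. Then
$$\calH^{s,\gamma}_p=t^{\gamma-\frac{n+1}2}H^s_p(M).$$
The space $\calK^{0,\gamma}_p(X^\wedge)$ agrees with $\calH^{0,\gamma}_p(X^\wedge)$ near $t=0$ and with $L_p(t^ndt\,dx)$ near $t=\infty$. It therefore equals $m^{-1}\calH^{0,\gamma}_p(X^\wedge)$, where $m(t)$ is smooth and positive, equal to $1$ for $t\le1$, and equal to a power of $t$ for large $t$.

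Conjugation by a power of $t$ preserves the form \eqref{eq:A}. \emph{In all proofs we may and do assume $\gamma=\frac{n+1}2$.} Condition (E3) then means minimal growth for $m\ulwhA m^{-1}$ in $H^0_2(X^\wedge)$, for a certain $m$ as above.

Accordingly, in Sections \ref{sec:ext}--\ref{sec:hinfty} the letter $A$ may denote either the given operator on $\mathrm{int}\,\bz$ or one of the operators $m\wh Am^{-1}$ on $X^\wedge$, including $\wh A$ itself. In each case $P=t^\mu A$ is uniformly elliptic on $M$, and its coefficients are bounded with all derivatives. We put $\wh P=t^\mu\wh A$.

When $s$ and $p$ are fixed, $\|\cdot\|$ is the norm of $H^s_p$ or $\scrL(H^s_p)$, and $\|\cdot\|_{s+k}$ is that of $H^{s+k}_p$. Constants $C$ may depend on $A$, $\Lambda$, $s$ and $p$, but not on $\lambda$ or on the scales and indices introduced next.

\subsection{Scales}
Fix $\omega\in\scrC^\infty_{\mathrm{comp}}([0,1))$ with $\omega=1$ on $[0,\frac12]$, and put $\omega_r(t)=\omega(t/r)$. Let $t_j=2^{-j}$, $j\in\mathbb Z$, and let $\varphi_j(t)=\varphi(t/t_j)$ be a partition of unity with $\operatorname{supp}\varphi\subset[\frac12,2]$. By the localization principle \cite[2.4.7 and Chapter 7]{Tr},
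\begin{equation}\label{eq:loc}
 \|u\|^p\ \text{ is equivalent to }\ \sum_j\|\varphi_ju\|^p.
\end{equation}
To $\lambda\neq0$ we attach
$$h=|\lambda|^{-1/\mu},\qquad \tau_j=t_j/h,$$
and we write $\spk{\tau}=(1+|\tau|^2)^{1/2}$.

\subsection{Sectors}
Except in Theorem \ref{thm:main} and Section \ref{sec:bvp}, $\Lambda\ne\cz$ may be any finite union of closed sectors with vertex $0$ and non-empty interior. The definitions of Section \ref{sec:intro} remain the same. For $\varrho\ge0$ we set $\Lambda_\varrho=\{0\ne\lambda\in\Lambda:|\lambda|\ge\varrho\}$ and $\Gamma_\varrho=\partial\Lambda\cap\Lambda_\varrho$.

\section{Closed extensions near the tip}\label{sec:ext}

Only cone-ellipticity is used in this section. On $\scrD_{\max}(A)=\{u\in H^s_p:Au\in H^s_p\}$ we use the graph norms
$$\gn{u}_h=\|u\|+h^\mu\|Au\|,\qquad h>0.$$

\begin{lemma}\label{lem:cut}
Let $0<h\le r$, and $r\le1$ if $M=\mathrm{int}\,\bz$. Then
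$$h^\mu\|[A,\omega_r]u\|\le C\,\frac hr\,\gn{u}_h,\qquad u\in\scrD_{\max}(A).$$
In particular, $\gn{\omega_ru}_h\le C\gn{u}_h$.
\end{lemma}
\begin{proof}
Let $\psi\in\scrC^\infty_{\mathrm{comp}}((0,\infty))$ equal $1$ near $[\frac12,1]$, and put $v=\psi(t/r)u$. The local elliptic estimate for $P$ gives
$$\|v\|_{s+\mu}\le C(\|u\|+r^\mu\|Au\|)\le C(r/h)^\mu\gn{u}_h.$$
By interpolation, $\|v\|_{s+\mu-1}\le C(r/h)^{\mu-1}\gn{u}_h$. Finally, $[A,\omega_r]u=t^{-\mu}[P,\omega_r]v$ has norm at most $Cr^{-\mu}\|v\|_{s+\mu-1}$.
\end{proof}

\subsection{The domains}\label{sec:domains}
The inverse $\sigma_M^{-1}$ is meromorphic, with finitely many poles in each vertical strip. Let $\scrD_{\min}(A)$ be the closure of $\scrC^\infty_{\mathrm{comp}}(M)$ in $\scrD_{\max}(A)$. The following facts hold for all $s$ and $p$, whatever the position of the poles. See \cite{Le}, \cite{GM}, \cite{SS05} and, in this form, \cite[Sections 3.1 and 3.2]{SS}.
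\begin{itemize}
\item[(D1)] $\scrD_{\min}(A)=\{u\in\scrD_{\max}(A):\omega u\in t^aH^{s+\mu}_p\text{ for all }a<\mu\}$.
\item[(D2)] $\scrD_{\max}(A)=\scrD_{\min}(A)\oplus\omega\scrE$ and $\scrD_{\max}(\wh A)=\scrD_{\min}(\wh A)\oplus\omega\wh\scrE$, with finite-dimensional spaces $\scrE,\wh\scrE$ independent of $s,p$. Here $\wh\scrE=\bigoplus\wh\scrE_\sigma$, where $\sigma$ runs through the poles with $-\mu<\re\sigma<0$. The space $\wh\scrE_\sigma$ consists of the solutions of $\wh Ae=0$ of the form $t^{-\sigma}\sum_kc_k(x)\log^kt$ with smooth $c_k$.
\item[(D3)] There is an isomorphism $\Theta:\scrE\to\wh\scrE$ such that, for $e\in\wh\scrE_\sigma$, the difference $\Theta^{-1}e-e$ is a finite sum of terms $t^{-\sigma+\ell}c(x)\log^kt$ with integers $\ell\ge1$ and smooth $c$.
\end{itemize}
On $X^\wedge$ no condition arises at infinity, since Lemma \ref{lem:cut} shows that $\omega_ru\to u$ in graph norm as $r\to\infty$. For $m\wh Am^{-1}$ we have $\scrE=\wh\scrE$ and $\Theta=1$.

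A \emph{closed extension} $\ulA$ is the restriction of $A$ to $\scrD_{\min}(A)\oplus\omega\ulE$ for a subspace $\ulE\subset\scrE$. We use the same symbol for all $s$ and $p$. The associated extension $\ulwhA$ has domain $\scrD_{\min}(\wh A)\oplus\omega\Theta\ulE$. These domains are invariant under multiplication by $\omega_r$.

Fix once and for all $0<\eps<\frac12$ such that no pole $\sigma$ satisfies
$$-\re\sigma\in(0,\eps]\cup[\mu-\eps,\mu).$$
Poles with $\re\sigma=0$ or $\re\sigma=-\mu$ are allowed. By (D3), the leading terms of a non-zero element of $\scrE$ are of the form $t^{-\sigma}c(x)\log^kt$ with $\eps<-\re\sigma<\mu-\eps$. Hence, for $u\in\scrD_{\max}(A)$,
\begin{equation}\label{eq:qual}
 \omega u\in t^\eps H^{s+\mu}_p,\qquad\text{and}\qquad \omega u\in t^{\mu-\eps}H^{s+\mu}_p\ \Longrightarrow\ u\in\scrD_{\min}(A).
\end{equation}
For the same reason, if $u$ lies in the maximal domain for two pairs $(s,p)$, its $\scrE$-component is the same for both.

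\subsection{Two estimates of Hardy type}
If $\sigma_M^{-1}$ has no pole on the line $\re z=-a$, then $\wh P:t^aH^{s+\mu}_p(X^\wedge)\to t^aH^s_p(X^\wedge)$ is an isomorphism. Its inverse is the Mellin operator with symbol $\sigma_M^{-1}$; see \cite{MP}, \cite{SS05}. The operator $\wt P=\wh P+\omega_{2\delta}(P-\wh P)$ differs from $\wh P$ by $O(\delta)$ in norm. We fix $\delta>0$ so small that
\begin{equation}\label{eq:iso}
 \wt P:t^aH^{s+\mu}_p(X^\wedge)\longrightarrow t^aH^s_p(X^\wedge)\quad\text{is invertible for $a=\eps$ and $a=\mu-\eps$.}
\end{equation}
Note that $\wt P=P$ for $t\le\delta$.

\begin{proposition}\label{prop:hardy}
Let $|\lambda|\ge1$, or let $A=\wh A$ and $\lambda\ne0$. Then
\begin{equation}\label{eq:hardy}
 \|\varphi_ju\|\le C\min(1,\tau_j^\eps)\gn{u}_h,\qquad u\in\scrD_{\max}(A).
\end{equation}
If $R=(\lambda-\ulA)^{-1}$ exists and $K=1+\|\lambda R\|$, then
\begin{equation}\label{eq:hardy2}
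 \|\varphi_jR\|+\|R\varphi_j\|\le CKh^\mu\min(1,\tau_j^\eps).
\end{equation}
The constant $C$ does not depend on the extension.
\end{proposition}
\begin{proof}
Both claims are trivial for $\tau_j\ge\delta/4$. Otherwise put $r=\delta h$. Then $\omega_r\varphi_j=\varphi_j$, and $\wt P=P$ on the support of $\omega_r$.

By \eqref{eq:qual} we may apply \eqref{eq:iso} with $a=\eps$ to $\omega_ru$. With Lemma \ref{lem:cut} we get
$$\|t^{-\eps}\omega_ru\|\le C\|t^{\mu-\eps}A(\omega_ru)\|\le Cr^{-\eps}\gn{\omega_ru}_r\le Ch^{-\eps}\gn{u}_h.$$
This proves \eqref{eq:hardy}. Since $\gn{Rg}_h\le2Kh^\mu\|g\|$, the estimate for $\varphi_jR$ follows.

To estimate $R\varphi_j$, let $g\in H^s_p$. By \eqref{eq:iso} with $a=\mu-\eps$, the equation $\wt Pv=t^\mu\varphi_jg$ has a solution with $\|t^{\eps-\mu}v\|_{s+\mu}\le Ct_j^\eps\|g\|$. The function $u=\omega_rv$ satisfies
$$Au=\varphi_jg+[A,\omega_r]v,\qquad \|u\|+h^\mu\|[A,\omega_r]v\|\le Ch^{\mu-\eps}t_j^\eps\|g\|=Ch^\mu\tau_j^\eps\|g\|.$$
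By \eqref{eq:qual}, $u$ belongs to $\scrD_{\min}(A)\subset\scrD(\ulA)$. Therefore
$$R\varphi_jg=\lambda Ru-u-R[A,\omega_r]v,$$
and the right-hand side has norm at most $CKh^\mu\tau_j^\eps\|g\|$.
\end{proof}

\subsection{Comparison with the model cone operator}
For $0<r\le\frac12$ let $\scrD^r(\ulA)$ consist of the elements of $\scrD(\ulA)$ supported in $\{t\le r\}$.

\begin{lemma}\label{lem:J}
There is a linear bijection $J:\scrD^r(\ulwhA)\to\scrD^r(\ulA)$ with
\begin{equation}\label{eq:J}
 \|Ju-u\|+r^\mu\|AJu-\wh Au\|\le Cr^{1/2}\big(\|u\|+r^\mu\|\wh Au\|\big).
\end{equation}
For small $r$, $J^{-1}$ satisfies the same estimate with $A$ and $\wh A$ interchanged.
\end{lemma}
\begin{proof}
For functions supported in $\{t\le r\}$ the two minimal domains coincide. This follows from (D1), since near $t=0$ the operator $A-\wh A$ maps $t^{\mu-1/2}H^{s+\mu}_p$ to $H^s_p$. Hence
$$J(u_0+\omega_re)=u_0+\omega_r\Theta^{-1}e,\qquad u_0\in\scrD_{\min}(\wh A),\quad e\in\Theta\ulE,$$
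defines a bijection.

The dilation $(\kappa_ru)(t,x)=u(rt,x)$ is an isometry of $H^s_p(X^\wedge)$, and it preserves $\scrD_{\min}(\wh A)$ and each $\wh\scrE_\sigma$. We have $r^\mu\kappa_r\wh A\kappa_r^{-1}=\wh A$. The operator $A^r=r^\mu\kappa_rA\kappa_r^{-1}$ has the form \eqref{eq:A} with coefficients $a_k(rt)$. Write
$$\kappa_ru=v_0+\omega e,\qquad \kappa_rJu=v_0+\omega e_r,\qquad e_r=\kappa_r\Theta^{-1}\kappa_r^{-1}e,$$
with $v_0\in\scrD_{\min}(\wh A)$ and $e\in\wh\scrE$. Fix a norm $|\cdot|$ on $\wh\scrE$. By (D1), (D2) and the closed graph theorem for $\wh A$,
$$\|t^{1/2-\mu}v_0\|_{s+\mu}+|e|\le C\big(\|\kappa_ru\|+\|\wh A\kappa_ru\|\big)=C\big(\|u\|+r^\mu\|\wh Au\|\big).$$
Since $\|(A^r-\wh A)v_0\|\le Cr\|t^{1/2-\mu}v_0\|_{s+\mu}$, it remains to show that
\begin{equation}\label{eq:er}
 \|\omega(e_r-e)\|+\|A^r(\omega e_r)-\wh A(\omega e)\|=O(r^{1/2})
\end{equation}
for each fixed $e\in\wh\scrE_\sigma$.

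The function $\kappa_r^{-1}e$ is $r^\sigma$ times a polynomial in $\log r$ with values in $\wh\scrE_\sigma$. So (D3) shows that $e_r-e$ is a finite sum of terms $r^\ell t^{-\sigma+\ell}c(x)\log^ir\log^kt$ with $\ell\ge1$. This bounds the first term in \eqref{eq:er}, and also $[A^r,\omega]e_r-[\wh A,\omega]e$.

As $\wh Ae=0$, only $\omega A^re_r$ is left. We expand $a_k(rt)$ by Taylor's formula with remainder of order $(rt)^\mu$. The remainder contributes $O(r^\mu)$, because $\omega e_r$ is bounded in $H^{s+\mu}_p$. The rest is a finite sum
$$\omega\sum_{\ell\ge1}r^\ell t^{-\sigma+\ell-\mu}\pi_\ell(\log r,\log t,x)$$
with $\pi_\ell$ polynomial in the first two arguments. This sum lies in $H^s_p$ for every $r$, since $\omega\scrE\subset\scrD_{\max}(A)$. Hence the terms with $-\re\sigma+\ell-\mu\le0$ vanish, and the others are $O(r^{1/2})$ in $H^s_p$. This proves \eqref{eq:J}.

For small $r$, \eqref{eq:J} gives $\|u\|+r^\mu\|\wh Au\|\le C(\|Ju\|+r^\mu\|AJu\|)$, which yields the last assertion.
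\end{proof}

\section{Parameter-ellipticity}\label{sec:ell}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A$ be a cone-elliptic operator on $\bz$, let $\gamma\in\rz$, and let $\ulA$ be any closed extension of $A$ for the weight $\gamma$. For $\Lambda=\Lambda(\theta)$ the following are equivalent:
\begin{itemize}
\item[(a)] Conditions $\mathrm{(E1)}$ and $\mathrm{(E3)}$ hold.
\item[(b)] $\Lambda$ is a sector of minimal growth for $\ulA$ in $\calH^{s,\gamma}_p(\bz)$ for some $s\in\rz$ and some $1<p<\infty$.
\item[(c)] There is a $c\ge0$ such that $\ulA+c$ has a bounded $H_\infty$-calculus in $\calH^{s,\gamma}_p(\bz)$ for all $s\in\rz$ and all $1<p<\infty$.
\end{itemize}
In $\mathrm{(c)}$ one can take every $c$ for which $\ulA+c$ is sectorial in one of these spaces.
\end{theorem}

The proof will be completed in Section \ref{sec:proof}.

\subsection{Condition (E1)}
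We use a uniform atlas of $M$ with coordinates $y$, where $y=(\log t,x)$ on the cylindrical part. Let $P_\mu(y,\xi)$ be the principal symbol of $P$. By homogeneity and compactness, (E1) is equivalent to the uniform estimate
\begin{equation}\label{eq:E1}
 |(\zeta-P_\mu(y,\xi))^{-1}|\le C(|\zeta|+|\xi|^\mu)^{-1},\qquad\zeta\in\Lambda,\quad(\zeta,\xi)\ne0.
\end{equation}
If \eqref{eq:E1} holds for $A$, it holds for all the operators $m\wh Am^{-1}$. The next argument goes back to Agmon \cite{Ag}; compare also \cite{GKM2}, \cite{GKM3}.

\begin{lemma}\label{lem:E1}
If $\Lambda$ is a sector of minimal growth for $\ulA$ in some $H^s_p$, then \eqref{eq:E1} holds.
\end{lemma}
\begin{proof}
Let $\xi\ne0$, $0\ne\lambda_0\in\Lambda$, and let $\phi$ be a smooth section supported in a chart. As $k\to\infty$,
$$k^{-s}e^{-iky\xi}\spk{D}^s(e^{iky\xi}\phi)=k^{-s}\spk{D+k\xi}^s\phi\longrightarrow|\xi|^s\phi$$
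in the Schwartz space. Insert $u=e^{iky\xi}\phi$ and $\lambda=k^\mu\lambda_0$ into $|\lambda|\|u\|\le K\|(\lambda-A)u\|$ and let $k\to\infty$. This gives
$$|\lambda_0|\,\|\phi\|_{L_p}\le CK\|(\lambda_0-t^{-\mu}P_\mu(\cdot,\xi))\phi\|_{L_p},$$
with $C$ independent of the chart. Concentrating $\phi$ at a point $y$, we obtain $|\zeta||v|\le CK|(\zeta-P_\mu(y,\xi))v|$ for all $\zeta\in\Lambda$ and all vectors $v$. Together with $|\xi|^\mu|v|\le C|P_\mu(y,\xi)v|$ this is \eqref{eq:E1}.
\end{proof}

\subsection{A local parametrix}
The parametrix below involves neither the conormal symbol nor the extension.

\begin{lemma}\label{lem:Q}
Assume \eqref{eq:E1}. There is a continuous family $Q=Q(\lambda)$, $\lambda\in\Lambda_0$, of properly supported pseudodifferential operators such that $Q$ and
$$S=1-(\lambda-A)Q,\qquad S'=1-Q(\lambda-A)$$
have the following properties for all $s$ and $p$.
\begin{itemize}
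\item[(i)] The blocks $\varphi_jQ\varphi_k$, $\varphi_jS\varphi_k$, $\varphi_jS'\varphi_k$ vanish when $|j-k|$ exceeds a fixed number.
\item[(ii)] As operators $H^s_p\to H^{s+i}_p$,
$$\|\varphi_jQ\|\le Ct_j^\mu\spk{\tau_j}^{i-\mu}\quad(0\le i\le\mu),\qquad \|\varphi_jS\|+\|\varphi_jS'\|\le C\spk{\tau_j}^{i-1}\quad(i=0,1).$$
\item[(iii)] $\big\|\int_{\Gamma_\varrho}f(\lambda)Q(\lambda)\,d\lambda\big\|\le C\|f\|_\infty$, uniformly in $\varrho\ge0$.
\end{itemize}
In particular, $Q$ maps $H^s_p$ into $\scrD_{\min}(A)$, and $\gn{Qg}_h\le Ch^\mu\|g\|$.
\end{lemma}
\begin{proof}
Let $\chi$ be smooth, zero near $0$ and equal to $1$ on $[1,\infty)$. In each chart put
$$q(y,\xi,\lambda)=\chi\big(|\xi|^2+(t/h)^2\big)\,t^\mu\big(\lambda t^\mu-P_\mu(y,\xi)\big)^{-1}.$$
The derivatives of $\log t$ are bounded, so \eqref{eq:E1} gives
\begin{equation}\label{eq:symb}
 |\partial_y^\beta\partial_\xi^\alpha q|\le C_{\alpha\beta}\,t^\mu(1+|\xi|+t/h)^{-\mu-|\alpha|}.
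\end{equation}
Let $Q=\sum_\nu\wt\chi_\nu\,\mathrm{op}(q)\chi_\nu$, where $\{\chi_\nu\}$ is a uniform partition of unity subordinate to the atlas and $\wt\chi_\nu=1$ near $\operatorname{supp}\chi_\nu$. Then (i) is clear.

On a chart meeting $\operatorname{supp}\varphi_j$, the quantity $t/h$ is comparable to $\tau_j$. There $t_j^\mu(\lambda-A)$ and $t_j^{-\mu}q$ are symbols of order $\mu$ and $-\mu$ in the usual calculus with parameter $\tau_j$, uniformly in the chart. They are inverse to each other modulo order $-1$. By the composition formula, $S$ and $S'$ are locally given by symbols whose derivatives $\partial^\beta_y\partial^\alpha_\xi$ are $O((1+|\xi|+\tau_j)^{-1-|\alpha|})$. Now (ii) follows from the $H^s_p$-continuity of pseudodifferential operators.

For (iii) it suffices, by localization, to show that
$$\Big|\int_{\Gamma_\varrho}f(\lambda)\,\partial_y^\beta\partial_\xi^\alpha q(y,\xi,\lambda)\,d\lambda\Big|\le C_{\alpha\beta}\|f\|_\infty\spk{\xi}^{-|\alpha|}.$$
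Fix $(y,\xi)$ and put $\varrho_1=\max(\varrho,C_0t^{-\mu}\spk{\xi}^\mu)$ with a large constant $C_0$. The part of $\Gamma_\varrho$ with $|\lambda|<\varrho_1$ has length $O(t^{-\mu}\spk{\xi}^\mu)$, so \eqref{eq:symb} suffices there. For $|\lambda|\ge\varrho_1$ we have $q=(\lambda-t^{-\mu}P_\mu)^{-1}$. By a Neumann series, its derivatives extend holomorphically to all $\lambda\in\cz$ with $|\lambda|\ge\varrho_1$ and are $O(|\lambda|^{-1}\spk{\xi}^{-|\alpha|})$. Cauchy's theorem replaces $\Gamma_{\varrho_1}$ by the arcs $\{|\lambda|=\varrho_1\}\setminus\Lambda$, and the estimate follows.

Finally, (i), (ii) and \eqref{eq:loc} give $\|Qg\|\le Ch^\mu\|g\|$ and $\|t^{-\mu}Qg\|_{s+\mu}\le C\|g\|$. With (D1) this is the last assertion.
\end{proof}

\subsection{Condition (E3)}

\begin{proposition}\label{prop:transfer}
Assume \eqref{eq:E1} and fix $s,p$. Then $\Lambda$ is a sector of minimal growth for $\ulA$ in $H^s_p(M)$ if and only if it is one for $\ulwhA$ in $H^s_p(X^\wedge)$.
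\end{proposition}
\begin{proof}
Let $\ulA_1,\ulA_2$ be the two operators, in either order. Suppose that $\ulA_1$ has minimal growth, so that its resolvent $R_1$ satisfies $\gn{R_1g}_h\le Ch^\mu\|g\|$ for small $h$. We put $r=Lh$. The number $L\ge1$ will be chosen large, and then $h$ small depending on $L$.

Let $Q,S,S'$ belong to $A_2$. By Lemma \ref{lem:Q}, $(1-\omega_r)S$ and $(1-\omega_r)S'$ have norm at most $C/L$. Hence
\begin{align}
 &\gn{Qg}_h\le Ch^\mu\|g\|,\qquad\|(1-\omega_r)((\lambda-A_2)Qg-g)\|\le CL^{-1}\|g\|,\label{eq:T1}\\
 &\|(1-\omega_r)u\|\le CL^{-1}\|u\|\qquad\text{if $u\in\scrD_{\max}(A_2)$ and $(\lambda-A_2)u=0$.}\label{eq:T2}
\end{align}
Lemma \ref{lem:J} provides a bijection $J:\scrD^r(\ulA_1)\to\scrD^r(\ulA_2)$ with
\begin{equation}\label{eq:T3}
 \|Jv-v\|+h^\mu\|(\lambda-A_2)Jv-(\lambda-A_1)v\|\le C_Lh^{1/2}\gn{v}_h,
\end{equation}
and the corresponding estimate holds for $J^{-1}$.

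\textbf{Surjectivity.} Given $g$, put
$$u=J(\omega_rR_1\omega g)+(1-\omega_r)Qg\in\scrD(\ulA_2).$$
Then $\|u\|\le Ch^\mu\|g\|$. By \eqref{eq:T3}, $(\lambda-A_2)u-g$ differs by at most $C_Lh^{1/2}\|g\|$ from
$$-[A_1,\omega_r]R_1\omega g+[A_2,\omega_r]Qg+(1-\omega_r)((\lambda-A_2)Qg-g).$$
This has norm at most $CL^{-1}\|g\|$, by Lemma \ref{lem:cut} and \eqref{eq:T1}. So we can achieve $\|(\lambda-A_2)u-g\|\le\frac12\|g\|$. A Neumann series yields a right inverse of $\lambda-\ulA_2$ of norm $O(h^\mu)$.

\textbf{Injectivity.} Let $(\lambda-\ulA_2)u=0$, so that $\gn{u}_h=2\|u\|$. Put $v=J^{-1}(\omega_ru)$. By \eqref{eq:T3} for $J^{-1}$ and Lemma \ref{lem:cut}, $\|v-\omega_ru\|\le C_Lh^{1/2}\|u\|$ and
$$\|v\|\le Ch^\mu\|(\lambda-A_1)v\|\le Ch^\mu\|[A_2,\omega_r]u\|+C_Lh^{1/2}\|u\|\le(CL^{-1}+C_Lh^{1/2})\|u\|.$$
Together with \eqref{eq:T2} this gives $\|u\|\le\frac12\|u\|$, so $u=0$.
\end{proof}

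\section{Resolvent estimates and the $H_\infty$-calculus}\label{sec:hinfty}

\subsection{The resolvent modulo the parametrix}
Let $w(\tau)=\min(\tau,\tau^{-1})^{\eps/2}$.

\begin{proposition}\label{prop:blocks}
Assume \eqref{eq:E1}. Let $\lambda\in\Lambda_1$, or let $A=\wh A$ and $\lambda\in\Lambda_0$. Suppose that $R=(\lambda-\ulA)^{-1}$ exists in $H^{s_0}_{p_0}$, and put $K=1+\|\lambda R\|_{\scrL(H^{s_0}_{p_0})}$. Then the resolvent exists in every $H^s_p$ and agrees with $R$ on $\scrC^\infty_{\mathrm{comp}}(M)$. Moreover, in $\scrL(H^s_p)$,
\begin{equation}\label{eq:blocks}
 \|\varphi_j(R-Q)\varphi_k\|\le CKh^\mu w(\tau_j)w(\tau_k),\qquad \|R\|\le CKh^\mu,
\end{equation}
with $C$ independent of $\lambda$ and of the extension.
\end{proposition}
\begin{proof}
Since $Q$ maps into $\scrD_{\min}(A)$, we have $R=Q+RS$. Applying $Q(\lambda-A)=1-S'$ to $Rg$ gives $R=Q+S'R$. We iterate both identities and use $S'Q=QS$. For every $d$ this yields
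\begin{equation}\label{eq:identity}
 R-Q=\sum_{i=1}^{2d-1}QS^i+(S')^dRS^d.
\end{equation}

By Lemma \ref{lem:Q}, the block $\varphi_jQS^i\varphi_k$, $i\ge1$, vanishes for large $|j-k|$. Otherwise its norm is at most
$$Ct_j^\mu\spk{\tau_j}^{-\mu-1}\le Ch^\mu\min(\tau_j,\tau_j^{-1})\le Ch^\mu w(\tau_j)w(\tau_k).$$

For the last term in \eqref{eq:identity} take $d\ge|s-s_0|+n+3$. We use one factor $S$ or $S'$ to gain $\spk{\tau}^{-1}$ and the others to gain $d-1$ derivatives. By (i) of Lemma \ref{lem:Q}, all functions involved are supported in a bounded number of dyadic pieces. Sobolev's embedding theorem therefore gives
\begin{equation}\label{eq:smooth}
 \|S^d\varphi_k\|_{H^s_p\to H^{s_0}_{p_0}}\le C\spk{\tau_k}^{-1},\qquad \|\varphi_j(S')^d\|_{H^{s_0}_{p_0}\to H^s_p}\le C\spk{\tau_j}^{-1},
\end{equation}
and the same holds with the two spaces interchanged. Only blocks $\varphi_{j'}R\varphi_{k'}$ with $|j'-j|$ and $|k'-k|$ bounded contribute to $\varphi_j(S')^dRS^d\varphi_k$. The geometric mean of the two estimates in \eqref{eq:hardy2} bounds their norm in $\scrL(H^{s_0}_{p_0})$ by
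$$CKh^\mu\min(1,\tau_j)^{\eps/2}\min(1,\tau_k)^{\eps/2}.$$
With \eqref{eq:smooth} this proves the first estimate in \eqref{eq:blocks}. Since $\sum_jw(\tau_j)\le C$, the restriction of $R$ to $\scrC^\infty_{\mathrm{comp}}(M)$ extends to an operator $\wt R\in\scrL(H^s_p)$ of norm at most $CKh^\mu$.

It remains to show that $\wt R$ is the resolvent in $H^s_p$. For $g\in\scrC^\infty_{\mathrm{comp}}(M)$, the function $Rg$ lies in the maximal domain for both pairs of indices. Its $\scrE$-component is the same for both and belongs to $\ulE$. So $Rg$ lies in the domain of $\ulA$ in $H^s_p$. By density and closedness, $\wt R$ is a right inverse of $\lambda-\ulA$.

Now let $(\lambda-\ulA)u=0$ in $H^s_p$. Then $u=(S')^du$, so \eqref{eq:smooth} and \eqref{eq:hardy} give
$$\|\varphi_ju\|_{H^{s_0}_{p_0}}\le C\spk{\tau_j}^{-1}\min(1,\tau_j^\eps)\|u\|.$$
This is summable in $j$. Hence $u\in H^{s_0}_{p_0}$, and as before $u$ lies in the domain of $\ulA$ in that space. Thus $u=0$.
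\end{proof}

\subsection{Sectorial extensions}

\begin{theorem}\label{thm:sectorial}
Let $\Lambda\neq\cz$ be a finite union of closed sectors. Let $\ulA$ be a closed extension of a cone-elliptic operator on $\bz$, or of its model cone operator on $X^\wedge$, for any weight $\gamma$. If $\ulA$ is sectorial in $\calH^{s,\gamma}_p$ for one pair $(s,p)$, then it has a bounded $H_\infty$-calculus in $\calH^{s,\gamma}_p$ for all $s\in\rz$ and $1<p<\infty$.
\end{theorem}
\begin{proof}
Let $\ulA$ be sectorial in $H^{s_0}_{p_0}$. Then \eqref{eq:E1} holds by Lemma \ref{lem:E1}. Put $\varrho=1$ on $\bz$ and $\varrho=0$ on $X^\wedge$, and let $K$ be the supremum of $1+\|\lambda R(\lambda)\|_{\scrL(H^{s_0}_{p_0})}$ over $\Lambda_\varrho$. By Proposition \ref{prop:blocks}, $\lambda R(\lambda)$ is bounded on $\Lambda_\varrho$ in every $H^s_p$. Moreover, the operator $F=\int_{\Gamma_\varrho}f(\lambda)(R(\lambda)-Q(\lambda))\,d\lambda$ satisfies
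$$\|\varphi_jF\varphi_k\|\le CK\|f\|_\infty\int_0^\infty w(t_j/h)\,w(t_k/h)\,\frac{dh}h\le CK\|f\|_\infty\,2^{-\eps|j-k|/4}.$$
By \eqref{eq:loc} and Young's inequality in $\ell_p(\mathbb Z)$, we get $\|F\|\le CK\|f\|_\infty$. With Lemma \ref{lem:Q}(iii) we arrive at
\begin{equation}\label{eq:quant}
 \Big\|\int_{\Gamma_\varrho}f(\lambda)R(\lambda)\,d\lambda\Big\|\le CK\|f\|_\infty.
\end{equation}
This settles the case of $X^\wedge$.

On $\bz$ we still have to consider $|\lambda|\le1$. Choose $\lambda_0$ such that $\lambda+\lambda_0\in\Lambda_1$ for all these $\lambda$. The cone operator $A+\lambda_0$ satisfies \eqref{eq:E1}, and it satisfies (D1)--(D3) with the same $\scrE$. Proposition \ref{prop:blocks}, applied to it at the point $\lambda+\lambda_0$, shows that $R(\lambda)$ exists in $H^s_p$ for $0\neq\lambda\in\Lambda$, $|\lambda|\le1$, with
$$\|R(\lambda)\|\le C\big(1+\|R(\lambda)\|_{\scrL(H^{s_0}_{p_0})}\big).$$
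So $\ulA$ is sectorial in $H^s_p$. Its resolvent is compact by \eqref{eq:qual}, hence meromorphic, and sectoriality allows at most a simple pole at $0$. Thus $R(\lambda)=\lambda^{-1}\Pi+O(1)$ on the remaining part of $\partial\Lambda$, with a bounded operator $\Pi$. The integral of $f(\lambda)/\lambda$ over that part can be deformed into arcs of the unit circle, so it is $O(\|f\|_\infty)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:proof}
Assume (E1). We apply Proposition \ref{prop:transfer} once to $m\ulwhA m^{-1}$ and once to $\ulA$. This shows that (E3) is equivalent to minimal growth for $\ulA$ in $H^0_2(\mathrm{int}\,\bz)$. In particular, (a) implies (b).

If (b) holds, then $\ulA+c$ is sectorial in the same space for large $c$, since $\Lambda(\theta)-c\subset\Lambda(\theta)$ and $|\lambda-c|$ is comparable to $|\lambda|+c$ on $\Lambda(\theta)$. Theorem \ref{thm:sectorial} for the cone operator $A+c$ gives (c) and the final assertion.

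If (c) holds, a Neumann series shows that $\Lambda$ is a sector of minimal growth for $\ulA$ in $H^0_2$. Lemma \ref{lem:E1} gives (E1), and the equivalence above gives (E3). \qed

\begin{remark}
The constant $C$ in \eqref{eq:quant} is the same for all extensions, so the bound is linear in the resolvent bound $K$, uniformly in the domain. Propositions \ref{prop:transfer} and \ref{prop:blocks} also show that, under (E1), condition (E3) is unchanged if $\calK^{0,\gamma}_2$ is replaced by $\calK^{0,\gamma}_p$ for any $1<p<\infty$. This was stated without proof in \cite[Remark 4.1]{SS}.
\end{remark}

\section{Self-adjoint extensions and boundary value problems}\label{sec:appl}

\subsection{Maximal regularity and self-adjoint extensions}
In the next two statements $\ulA$ is a closed extension of a cone-elliptic operator on $\bz$. Neither the conormal symbol nor the model cone operator has to be examined.

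\begin{corollary}
If $-\ulA$ generates an analytic semigroup in one space $\calH^{s,\gamma}_p(\bz)$, then $\ulA$ has maximal $L_q$-regularity on bounded intervals in $\calH^{s,\gamma}_p(\bz)$ for all $s\in\rz$ and $1<p,q<\infty$.
\end{corollary}
\begin{proof}
Condition (b) of Theorem \ref{thm:main} holds with some $\theta<\pi/2$. In a UMD space, a bounded $H_\infty$-calculus for such an angle implies maximal regularity \cite{DV}, \cite{DHP}.
\end{proof}

\begin{corollary}
Let $\ulA$ be self-adjoint in $\calH^{0,0}_2(\bz)$. Then, in every $\calH^{s,0}_p(\bz)$, it has a bounded $H_\infty$-calculus with respect to
$$\Lambda=\{0\}\cup\{\lambda:\theta\le|\arg\lambda|\le\pi-\theta\},\qquad 0<\theta<\pi/2.$$
If $\ulA+c\ge0$, then $\ulA+c$ has a bounded $H_\infty$-calculus in these spaces with respect to every $\Lambda(\theta)$, $\theta>0$.
\end{corollary}
\begin{proof}
The spectral theorem gives sectoriality for $s=0$, $p=2$. Apply Theorem \ref{thm:sectorial}.
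\end{proof}

The first assertion applies to all self-adjoint extensions of cone operators of Dirac type. The second applies to all self-adjoint extensions of $-\Delta$ for a warped metric $dt^2+t^2g_X(t)$. These are bounded below, because the deficiency indices are finite.

\subsection{Boundary value problems}\label{sec:bvp}
We now use the setting of \cite{RSS}, in which the cross-section $X$, and hence $M$, has a smooth boundary. Let $T=(T_0,\dots,T_{\mu-1})$, where $T_j$ is a cone differential operator of order $j$ followed by restriction to $\partial M$. Some $T_j$ may be void. Let $\Lambda=\Lambda(\theta)$ and $s=0$. Condition (E1) now means that the principal and the principal boundary symbol of $(\lambda-A,T)$, rescaled at the tip, are invertible for $\lambda\in\Lambda$ up to $t=0$ \cite[Definition 2.2]{RSS}. We assume it throughout.

With $\gamma$ normalized as before, put $\calA u=\big(Au,(t^{j-\mu}T_ju)_j\big)$ and $(\lambda-\calA)u=(\lambda u,0)-\calA u$. We use the norms
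\begin{align*}
 \|(g,b)\|_{(h)}&=\|g\|_{L_p}+\sum_j\Big(\|b_j\|_{B^{\mu-j-1/p}_{pp}(\partial M)}+\|\spk{t/h}^{\mu-j-1/p}b_j\|_{L_p(\partial M)}\Big),\\
 \gn{u}_h&=\|u\|_{L_p}+h^\mu\|\calA u\|_{(h)}.
\end{align*}
Let $\scrD_{\max}(\calA)$ consist of all $u\in H^\mu_{p,\mathrm{loc}}$ with $\gn{u}_1<\infty$. Then (D1)--(D3) hold for $\calA$ and its model $\wh\calA$; see \cite[Section 3]{RSS} and \cite{Kr}. The \emph{realizations} $\ulA_T$ are the restrictions of $A$ to $(\scrD_{\min}(\calA)\oplus\omega\ulE)\cap\ker T$. Condition (E2) refers to the conormal symbol of $\calA$, and (E3) to the model realization given by $\Theta\ulE$. The main theorem of \cite{RSS} states that (E1), (E2) and (E3) imply a bounded $H_\infty$-calculus for $\ulA_T+c$ in $\calH^{0,\gamma}_p$, for large $c$ and $1<p<\infty$. We apply it to a single auxiliary operator and obtain the following.

\begin{theorem}\label{thm:bvp}
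Assume $\mathrm{(E1)}$. For every $\gamma\in\rz$ and every realization $\ulA_T$ the following are equivalent:
\begin{itemize}
\item[(a)] Condition $\mathrm{(E3)}$ holds.
\item[(b)] $\Lambda$ is a sector of minimal growth for $\ulA_T$ in $\calH^{0,\gamma}_p$ for some $1<p<\infty$.
\item[(c)] For some $c\ge0$, $\ulA_T+c$ has a bounded $H_\infty$-calculus in $\calH^{0,\gamma}_p$ for all $1<p<\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
We replace $Q$ by the inverse of a problem with a large repulsive potential.

\textbf{Step 1: The auxiliary problem.} Fix a large $N$ and finitely many exponents $p$. Let $V=c_0t^{-\mu}$ and $\calB u=\calA u+(Vu,0)$. We claim that, for large $c_0$, all $\lambda\in\Lambda_0$ and $|a|\le N$, the equation $(\lambda-\calB)u=(g,b)$ is uniquely solvable with
\begin{equation}\label{eq:ref}
 \|t^{-a-\mu}u\|_{H^\mu_p}+h^{-\mu}\|t^{-a}u\|_{L_p}\le C\|t^{-a}(g,b)\|_{(h)},
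\end{equation}
both on the given manifold and, for $m\wh\calA m^{-1}$, on $X^\wedge$.

Indeed, for $t^{-a-\mu}u$ the equation is a boundary problem with the same principal symbols as $(P,(t^jT_j)_j)$ and with the variable parameter $\zeta=\lambda t^\mu-c_0\in\Lambda$. Here $|\zeta|$ is comparable to $c_0+|\lambda|t^\mu$, and on a patch of small diameter $\eta$ the function $\zeta$ changes by at most $C\eta|\zeta|$. Freeze $\zeta$ and the principal coefficients on such patches. By (E1), the resulting whole-space and half-space problems are uniquely solvable, uniformly in the usual parameter-dependent $L_p$-norms \cite{Ag}, \cite{DHP}, \cite{GK}. Gluing their inverses with a partition of unity gives left and right inverses up to errors of norm $C\eta+C_\eta c_0^{-1/\mu}$. Choosing first $\eta$ and then $c_0$ proves the claim.

Let $\calQ$ be the solution operator, and put $Gg=\calQ(g,0)$. Then $\calQ$ maps into $\scrD_{\min}(\calA)$, and
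\begin{equation}\label{eq:calQ}
 (\lambda-\calA)\calQ=1+(V\calQ,0).
\end{equation}
So $\lambda-\ulA_T$ has an inverse of norm $O(h^\mu)$ if and only if $\lambda-\calA$ has an inverse on $\scrD_{\min}(\calA)\oplus\omega\ulE$ of norm $O(h^\mu)$ from $\|\cdot\|_{(h)}$ to $\gn{\cdot}_h$. The latter domain is invariant under cut-offs.

\textbf{Step 2: The estimates near the tip.} The proofs of Section \ref{sec:ext} apply to $\calA$, with data measured in $\|\cdot\|_{(h)}$. The isomorphism \eqref{eq:iso} for boundary problems is provided by \cite{MP}. The only new term occurs in Lemma \ref{lem:cut}, namely $b_j=[t^jT_j,\omega_r]v$, which is the trace of an operator of order $j-1$ applied to $v$. The local elliptic estimate and interpolation give $\|v\|_{H^i_p}\le C(r/h)^i\gn{u}_h$ for $0\le i\le\mu$. By the trace theorem,
$$\|b_j\|_{B^{\mu-j-1/p}_{pp}}\le C\|v\|_{H^{\mu-1}_p},\qquad\|b_j\|_{L_p(\partial M)}\le C\|v\|_{H^{j-1}_p}^{1-1/p}\|v\|_{H^j_p}^{1/p}.$$
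So $b_j$ contributes at most $C(r/h)^{\mu-1}\gn{u}_h$ to the norm $\|\cdot\|_{(h)}$, as required.

The proof of Proposition \ref{prop:transfer} uses the parametrix only through \eqref{eq:T1} and \eqref{eq:T2}. For $\calQ$, estimate \eqref{eq:T1} follows from \eqref{eq:ref} and \eqref{eq:calQ}, since $V\le Cr^{-\mu}$ on the support of $1-\omega_r$. If $(\lambda-\calA)u=0$, then
$$(\lambda-\calB)(1-\omega_r)u=[\calA,\omega_r]u-(V(1-\omega_r)u,0),$$
and \eqref{eq:T2} follows from \eqref{eq:ref} and Lemma \ref{lem:cut}. As in Section \ref{sec:proof}, (E3) is therefore equivalent to minimal growth for $p=2$. This shows that (c) implies (a) and that (a) implies (b).

\textbf{Step 3: The blocks of the resolvent.} Assume (b) for the exponent $p_0$, and let $p$ be given. We work on the given manifold, where $t$ is bounded. The operators $G$ for different $a$ and $p$ are consistent, by uniqueness and the embeddings $t^{a+1}L_p\subset t^aL_q$, $q\le p$. With $S=-VG$ and $S'=-GV$ we have $R=G+RS=G+S'R$, so \eqref{eq:identity} holds with $G$ in place of $Q$. Estimate \eqref{eq:ref} with $a=\pm N$ gives
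$$\|\varphi_jG\varphi_k\|_{L_p\to L_p}\le C2^{-N|j-k|}t_j^\mu\spk{\tau_j}^{-\mu},\qquad \|\varphi_jG\varphi_k\|_{L_p\to H^1_p}\le C2^{-N|j-k|}t_j^\mu.$$
The blocks of $S$ and $S'$ therefore obey the bounds of Lemma \ref{lem:Q}(ii) for $s=0$, multiplied by $2^{-(N-\mu)|j-k|}$.

The quantities $t_j$, $\spk{\tau_j}$ and $w(\tau_j)$ change by at most a factor $2$ from $j$ to $j+1$. For large $N$, the exponential factor thus serves the same purpose as Lemma \ref{lem:Q}(i) when blocks are multiplied and summed. Locally, $H^1_p\subset L_q$ for $1/q\ge1/p-1/(n+2)$. So $n+2$ factors $S$ or $S'$ lead from $p$ to $p_0$ or back, through finitely many intermediate exponents, which we include in Step 1. This gives \eqref{eq:smooth} for $d=n+3$, blockwise and with the exponential factor. The rest of the proof of Proposition \ref{prop:blocks} is unchanged; local $H^\mu_p$-regularity of the solutions comes from elliptic regularity. Hence \eqref{eq:blocks} holds in $L_p$ with $G$ in place of $Q$.

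\textbf{Step 4: The calculus.} Let $B$ be the minimal realization of $A+V$. Its resolvent is $G$. It satisfies (E1). It satisfies (E2) for large $c_0$, because its conormal symbol is elliptic with the parameters $(\mathrm{Im}\,z,c_0)$. It satisfies (E3) by Step 1 on $X^\wedge$. By \cite{RSS}, some $B+c'$ has a bounded $H_\infty$-calculus in $L_p$. Since $G(\lambda)-G(\lambda-c')=O(|\lambda|^{-2})$, Lemma \ref{lem:Q}(iii) holds for $G$ with $\varrho=1$.

Finally, choose $c$ so that $\ulA_T+c$ is sectorial and invertible in $L_{p_0}$, and apply Steps 3 and 4 to $A+c$. The proof of Theorem \ref{thm:sectorial} then gives (c).
\end{proof}

\end{document}
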